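\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{topic}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newcommand{\supsect}[2]{\medskip\begin{center}\textbf{#1.\ \ #2}\end{center}}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tH}{\widetilde H}
\newcommand{\tC}{\widetilde C}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareMathOperator{\ho}{ho}
\DeclareMathOperator{\map}{map}
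\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\gldim}{gl.dim}

\begin{document}

\title{Minimal Systems of Higher Homotopy Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which higher homotopy operations are needed to rectify a
homotopy-commutative diagram, pointed or not, indexed by a directed category
$\J$. We construct a minimal complete system of obstructions, each lying in a
homotopy group of a mapping space, and count them using the factorization
complexes of $\J$. The orders needed at an object $x$ are exactly
$2,\dots,p-1$, where $p$ is the largest projective dimension, over any field, of
the simple module at $x$. The upper bound is attained by diagrams of
Eilenberg--Mac~Lane spaces. In particular, all homotopy-commutative
$\J$-diagrams can be rectified if and only if the category algebra of $\J$ has
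global dimension at most $2$.
\end{abstract}
\maketitle

\section*{Introduction}

Higher homotopy operations go back to the brackets of Toda \cite{To} and the
products of Massey \cite{Ma}, and were placed in a general framework by Spanier
\cite{Sp}. They measure the failure of a diagram which commutes up to homotopy to
come from one which commutes strictly. This \emph{rectification problem} was
studied for group actions by Cooke \cite{Co}, and for arbitrary diagrams by
Dwyer, Kan, and Smith \cite{DK1,DKS}, whose obstructions lie in the cohomology of
the indexing category. Blanc and Markl \cite{BM} described obstructions
geometrically, by means of the $W$-construction. The two descriptions are
compared in \cite{BJT1} (see also \cite{BB}), and more recent accounts of long
Toda brackets appear in \cite{BBS,Kh}.

In \cite{BJT2}, Blanc, Johnson, and Turner gave an explicit procedure for
rectifying a diagram $\tY:\J\to\ho\E$, where $\J$ is directed and $\E$ is any
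model category. The objects $x$ of $\J$ are adjoined in order of their degree
$|x|$, and each is adjoined in steps indexed by $k<|x|$. Their main result
\cite[Theorems 4.24 and 6.12]{BJT2} states that step $k\geq2$ can be carried out
exactly when a total operation vanishes, or equivalently, when a sequence of
$k-1$ separated operations does. Thus $\binom{|x|-1}{2}$ separated operations
are used to adjoin $x$, whatever the shape of $\J$. They take values in iterated
pullbacks, which are identified with loop spaces when $\J$ is pointed and fully
reduced.

Our aim is to replace this theorem by a sharp one. To each morphism $f$ of $\J$
we attach the complex $K(f)$ of its factorizations. To each object $x$ we attach
the number $p(x)\leq|x|$, the maximum over all fields of the projective dimension
of the simple $\J$-module at $x$. We prove the following, in both the pointed and
the unpointed case.
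\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For each order $d\geq2$ a single separated operation suffices to adjoin
$x$. It consists of $m_d(f)$ elements of $\pi_{d-1}\map(\tY(x),\tY(y))$ for each
$f:x\to y$. The number $m_d(f)$ is given by a formula in the homology and
fundamental groups of $K(f)$, and the underlying cell structure has the least
possible number of cells (Proposition \ref{pminimal} and Theorem \ref{tmain}).
\item The operations of orders $2,\dots,p(x)-1$ suffice, and none of these orders
can be omitted. The bound $p(x)-1$ cannot be lowered even for diagrams of spaces
(Theorem \ref{torder}). Thus the exact number of separated operations needed is
$\max(p(x)-2,0)$, in place of $\binom{|x|-1}{2}$.
\item Every homotopy-commutative $\J$-diagram of spaces can be rectified if and
only if this holds in every model category, if and only if $\gldim\F\J\leq2$ for
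one (and hence every) field $\F$ (Corollary \ref{cfree}).
\end{enumerate}
The lower bounds come from examples which admit no rectification at all, so they
are not an artifact of our choices. In general, however, the operations at $x$
depend on the rectification already chosen in lower degrees, just as in
\cite{BJT2}.

Several ingredients are known. The complex $K(f)$ plays the role of the basis of
the $W$-construction in \cite{BM}, and for posets its relation to homological
dimension is found in \cite{Ci,IZ}. Reading off a minimal cell structure from
homology is a classical device \cite[\S 4.C]{Ha}, developed for algebras in
\cite{GKR}. When $p(x)\geq3$, the sufficiency in (b) is the counterpart of the
vanishing of the higher obstruction groups of \cite{DKS}. Our examples adapt the
use of acyclic groups by Kan and Thurston \cite{KT}, and the rigidity of centric
diagrams \cite{DK2}. To our knowledge the minimal count, the realization theorems
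behind the lower bounds, and the characterization (c) are new.

Section \ref{sclass} recalls two secondary operations which serve as a model.
Factorization complexes are introduced in Section \ref{sfact}, and minimal cell
presentations in Section \ref{scell}. In Section \ref{sops} we define the
operations, prove that they are complete, and compute their indeterminacy.
Section \ref{sreal} constructs diagrams with a prescribed obstruction, and
Section \ref{sorder} uses them to prove (b) and (c). Examples are given in
Section \ref{sexam}. Appendix \ref{aback} contains the facts we need about model
categories.

\section{The Toda bracket and the cube}\label{sclass}

We first look at two familiar operations for CW complexes, written in terms of
mapping spaces.

\begin{topic}{The Toda bracket}
Consider pointed maps $Y_3\xrightarrow{h}Y_2\xrightarrow{g}Y_1\xrightarrow{f}Y_0$
with $fg=0$ and $gh$ null-homotopic. To rectify them we pick a point $h$ in the
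given component of $\map(Y_3,Y_2)$, and then a path $H$ from $gh$ to $0$ in
$\map(Y_3,Y_1)$. Since $fg=0$, the path $fH$ is a loop in $\map(Y_3,Y_0)$. Its
class is a value of the Toda bracket, and the last task is to fill it with a
disc. The problem is thus governed by three cells, of dimensions $0$, $1$, and
$2$.
\end{topic}

\begin{topic}{The cube}
Consider a homotopy-commutative cube with initial vertex $x$ and final vertex
$y$, which commutes strictly away from $x$. We pick three points, representing
the edges out of $x$, and three paths, filling the squares at $x$. Pushed forward
to $y$, the paths form a loop in $\map(Y(x),Y(y))$, which must again be filled
with a disc.
\end{topic}

In both cases the loop is parametrized, up to homotopy, by the factorizations of
the longest arrow. Subdividing the edges of the cube raises the degree of $x$,
but does not change this homotopy type. This suggests organizing the general
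theory by factorizations rather than by degrees.

\section{Factorization complexes}\label{sfact}

\supsect{\ref{sfact}.A}{Rectification by degrees}

\begin{defn}
A \emph{weak lattice} is a category $\J$ with finite $\Hom$-sets and a degree
function $x\mapsto|x|\in\mathbb N$, such that each degree contains finitely many
objects and each non-identity morphism strictly lowers degree. It is
\emph{pointed} if certain non-identity morphisms are designated as \emph{null},
and any composite with a null factor is null.
\end{defn}

This includes the weak lattices of \cite{BJT2}, after deleting any objects whose
identity is null (these must be sent to zero objects, and play no role).

\begin{notn}
We treat the two cases together. In the pointed case, the following conventions
apply.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Model categories, spaces, and maps of diagrams are pointed, and all
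diagrams, strict or up to homotopy, send null morphisms to zero maps.
\item $\J(u,v)$ denotes the set of non-null morphisms together with a base point
$0$, which also stands for any null composite. Thus ``$f\in\J(x,y)$'' allows
$f=0$.
\item In cells, cylinders, coends, and bar constructions, $\times$ and $\sqcup$
mean $\wedge$ and $\vee$, and discs, spheres, and simplices receive a disjoint
base point.
\end{enumerate}
In the unpointed case every morphism counts as nonzero. For a ring $R$, we write
$R\J(u,v)$ for the free $R$-module on the nonzero elements of $\J(u,v)$.
\end{notn}

\begin{topic}{The inductive step}\label{sstep}
Let $\J_{<x}$ be the full subcategory of objects of degree less than $|x|$, and
let $W_x$ be the diagram $\J(x,-)$ on $\J_{<x}$. For a diagram $Y$ in a model
category $\E$, the \emph{matching object} $M_xY$ is the limit of $Y$ weighted by
$W_x$. Thus a map $T\to M_xY$ is a natural transformation $W_x\to\E(T,Y(-))$. In
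the pointed case this is the reduced matching object of \cite{BJT2}. We call $Y$
\emph{Reedy fibrant} if each $Y(v)\to M_vY$ is a fibration.

Let $\tY:\J\to\ho\E$ be a homotopy-commutative diagram. A \emph{rectification} of
$\tY$ is a strict diagram with an isomorphism to $\tY$ as diagrams in $\ho\E$. A
\emph{rectification below $x$} is a Reedy fibrant rectification $Y$ of
$\tY|\J_{<x}$. Choose a cofibrant model $T$ for $\tY(x)$. We say that $Y$
\emph{extends over $x$} if there is a map $T\to M_xY$ whose components lie in the
classes prescribed by $\tY$.

Factoring such a map as a trivial cofibration followed by a fibration defines
$Y(x)$, and different objects of the same degree are treated independently.
Conversely, any rectification may be made Reedy fibrant (Lemma \ref{lreedy}).
Hence $\tY$ can be rectified if and only if these extensions can be made
successively for all $x$.
\end{topic}

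\supsect{\ref{sfact}.B}{Factorizations and homological dimension}

\begin{defn}\label{dfact}
Let $|y|<|x|$. Write $\J'$ for the full subcategory of objects $v$ with
$|y|<|v|<|x|$, and $\I$ for the full subcategory consisting of $\J'$ and $x$. Let
$V$ be the contravariant diagram $\J(-,y)$ on $\I$. Define
\[
K(x,y):=B\bigl(V,\,\J',\,\J(x,-)\bigr),
\]
the realized two-sided bar construction. Apart from the base point, its $q$-cells
are the strings $x\to v_0\to\dots\to v_q\to y$ of nonzero non-identity morphisms,
and faces are obtained by composing two adjacent morphisms. Composition gives a
map $K(x,y)\to\J(x,y)$. Its fiber over $f$ is the \emph{factorization complex}
$K(f)$.
\end{defn}

Thus $K(f)$ is a finite complex of dimension at most $|x|-|y|-2$, unless it is
empty or consists of the base point alone. For a poset it is the order complex of
an open interval. We set $\tH_{-1}(\emptyset;R)=R$, and we say that $f$ is
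\emph{out of $x$} if $f\in\J(x,y)$ for some $y$ with $|y|<|x|$.

A \emph{module} is a diagram of $R$-modules. Let $S_x$ be the module with value
$R$ at $x$ and $0$ elsewhere, and let $S^y$ be the analogous contravariant
module. For a field $\F$, let $\pd_\F(x)$ be the projective dimension of $S_x$.
This involves only objects of degree at most $|x|$, so it is computed over a
finite-dimensional algebra. Put
\[
p(x):=\max_\F\,\pd_\F(x)\qquad\text{and}\qquad\gldim\F\J:=\sup_x\,\pd_\F(x).
\]
For finite $\J$, the latter is the global dimension of the category algebra
(modulo the null morphisms).

\begin{lemma}\label{ltor}
Let $n\geq1$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Over a field $\F$ we have
$\Tor_{q+2}(S^y,S_x)\cong\bigoplus_{f\in\J(x,y)}\tH_q(K(f);\F)$ for $q\geq-1$.
Consequently, $\pd_\F(x)\leq n+1$ if and only if $\tH_n(K(f);\F)=0$ for all $f$
out of $x$. In that case $\tH_i(K(f);\F)=0$ for all $i\geq n$.
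\item If $R_*$ is a free resolution of $S_x$ by $\Z\I$-modules and $A$ is an
abelian group, then
\[
H^{n+1}\Hom(\Z V\otimes_\I R_*,A)\cong\prod_{f\in\J(x,y)}\tH^n(K(f);A).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The normalized bar resolution of $S_x$ has as basis, in degree $q$ and at the
object $v$, the strings $x\to v_1\to\dots\to v_q\to v$ of nonzero morphisms in
which only the last may be an identity. Tensoring it with $S^y$ over $\J$, or
with $\Z V$ over $\I$, yields the complex spanned by the strings of nonzero
non-identity morphisms from $x$ to $y$. A string of $q+2$ morphisms has degree
$q+2$ in the first case and $q+1$ in the second.

This complex splits according to the composite $f$ of a string. The summand for
$f\neq0$ is the augmented chain complex of $K(f)$, and the summand for $f=0$ is
the chain complex of $K(0)$ relative to its base point. This gives both
isomorphisms. The rest of (a) holds because $\Tor_i(S^y,S_x)$ counts the copies
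of $\F\J(y,-)$ in the $i$-th term of a minimal projective resolution of $S_x$.
\end{proof}

\section{Minimal cell presentations}\label{scell}

\supsect{\ref{scell}.A}{Making a complex contractible}

\begin{defn}\label{dcount}
Let $K$ be a finite CW complex. Let $b_i$ be the rank of $\tH_i(K;\Z)$, and $t_i$
the least number of generators of its torsion subgroup. Let $\pi$ be the free
product of the fundamental groups of the components of $K$, and $w$ the least
number of elements generating $\pi$ as a normal subgroup. Define
\[
m_d(K):=\begin{cases}
w&\text{if }d=2,\\
w-b_1+b_2+t_2&\text{if }d=3,\\
b_{d-1}+t_{d-1}+t_{d-2}&\text{for all other }d\geq0.
\end{cases}
\]
We abbreviate $m_d(K(f))$ to $m_d(f)$.
\end{defn}

Always $w\geq b_1+t_1$. If equality holds, as it does when $\pi$ is free or
abelian, the last formula is valid for all $d$. Note also that $m_d(K)=0$ for
$d>\dim K+1$.

\begin{lemma}\label{lcount}
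Let $K$ be a finite CW complex, and write $m_d=m_d(K)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $K$ can be made contractible by attaching $m_d$ cells of dimension $d$ for
each $d$.
\item Let $(C,K)$ be a finite CW pair with $C$ contractible, having $c_d$
relative $d$-cells. Then $c_d\geq m_d$ for $d\neq3$, and
$c_1+c_3\geq m_1+m_3$. If $w=b_1+t_1$, then $c_3\geq m_3$ too.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $K$ is empty, attach a point. Otherwise attach $b_0$ arcs to obtain a
connected complex with fundamental group $\pi$, and then $w$ two-cells to obtain
a simply connected complex $K_2$. The exact sequence
\[
0\to H_2K\to H_2K_2\to\Z^w\to H_1K\to0
\]
gives $H_2K_2\cong H_2K\oplus\Z^{w-b_1}$, and the higher homology is unchanged.

Let $d\geq3$, and suppose that $K_{d-1}$ is $(d-2)$-connected, that
$H_{d-1}K_{d-1}\cong H_{d-1}K\oplus\Z^e$, and that its higher homology is that of
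$K$. By the Hurewicz theorem we may attach $e+b_{d-1}+t_{d-1}$ cells of dimension
$d$ along a minimal generating set of $H_{d-1}K_{d-1}$. The result $K_d$ is
$(d-1)$-connected, with $H_dK_d\cong H_dK\oplus\Z^{t_{d-1}}$. So $e=w-b_1$ for
$d=3$ and $e=t_{d-2}$ for $d>3$, as required. The process ends with a simply
connected acyclic complex.

(b) Let $r_d$ be the rank of the cellular differential of $(C,K)$ out of degree
$d$. Since $H_d(C,K)\cong\tH_{d-1}K$, we have $c_d=r_d+b_{d-1}+r_{d+1}$ and
$r_{d+1}\geq t_{d-1}$. Hence $c_d\geq b_{d-1}+t_{d-1}+t_{d-2}$ for all $d$.

The fundamental group of the union of $K$ and the $1$-skeleton of $C$ surjects
onto $\pi$, and is killed by the relative $2$-cells, so $c_2\geq w$. Finally,
$r_3=c_2-b_1-r_2$ gives $c_3\geq m_3-r_2$, while $c_1\geq m_1+r_2$.
\end{proof}

\supsect{\ref{scell}.B}{Presentations}

\begin{defn}\label{dpres}
A \emph{CW diagram} is a diagram of spaces built by attaching cells
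$\J(v,-)\times D^d$ along $\J(v,-)\times S^{d-1}$, in order of increasing $d$.
Such a cell is called a \emph{$d$-cell at $v$}. A \emph{presentation} of $x$ is a
finite CW diagram $P$ on $\J_{<x}$ with an objectwise weak equivalence
$\varepsilon:P\to W_x$. Its $d$-skeleton is denoted by $P^{(d)}$.
\end{defn}

Apart from the base point, the cells of the CW complex $P(y)$ are the translates
$g\cdot e$, where $e$ is a cell at some $v$ and $g:v\to y$ is nonzero. The
components of $P(y)$ are contractible complexes $P(f)$, one for each
$f\in\J(x,y)$. A cell at $y$ lying in $P(f)$ is said to be \emph{over $f$}.
Removing these cells from $P(f)$ leaves a subcomplex $L(f)$.

\begin{lemma}\label{llatch}
Let $Q$ be a CW diagram on $\J_{<x}$ with cells only at objects of $\J'$, and let
$Q\to W_x$ be a weak equivalence at each object of $\J'$. Then $Q(y)$ is homotopy
equivalent to $K(x,y)$ over $\J(x,y)$. In particular, $L(f)\simeq K(f)$ for any
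presentation.
\end{lemma}

\begin{proof}
We have $Q(y)=V\otimes_{\J'}Q$, since this holds for each cell. Consider the maps
\[
V\otimes_{\J'}Q\longleftarrow B(V,\J',Q)\longrightarrow B(V,\J',W_x)=K(x,y)
\]
over $\J(x,y)$. The right-hand map is the realization of a levelwise equivalence
of proper simplicial spaces. The left-hand map is an equivalence for
$Q=\J(v,-)\times Z$, by an extra degeneracy. Its source and target both take cell
attachments to homotopy pushouts, so it is an equivalence in general. For the
last claim, let $Q\subseteq P$ consist of the cells at objects of degree greater
than $|y|$.
\end{proof}

\begin{prop}\label{pminimal}
Each object $x$ has a presentation with exactly $m_d(f)$ cells of dimension $d$
over $f$, for all $d$ and all $f$ out of $x$. For any other presentation, the
numbers $c_d(f)$ of such cells satisfy the inequalities of Lemma \ref{lcount}(b).
In particular, $\sum_dc_d(f)\geq\sum_dm_d(f)$.
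\end{prop}

\begin{proof}
We attach cells at the objects $y$ in order of decreasing degree. Let $Q$ be the
diagram built from the cells in degrees greater than $|y|$. By Lemma
\ref{llatch}, the part of $Q(y)$ over $f$ is equivalent to $K(f)$. Lemma
\ref{lcount}(a) supplies cellular attaching maps $S^{d-1}\to Q(y)$, successively,
which make it contractible. We use them to attach cells $\J(y,-)\times D^d$, and
map these to $W_x$ by $(g,z)\mapsto gf$. This changes no value at any other
object of degree at least $|y|$, so the induction continues.

For the lower bounds, apply Lemma \ref{lcount}(b) to the pair $(P(f),L(f))$.
\end{proof}

We call a presentation with $c_d(f)=m_d(f)$ \emph{minimal}. It has dimension at
most $|x|-1$.

\section{The higher order operations}\label{sops}

Fix $\tY$, an object $x$, a rectification $Y$ below $x$, and $T$ as in
\S\ref{sstep}. The mapping spaces $X(v):=\map(T,Y(v))$ of \S\ref{sframe} form a
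strict diagram on $\J_{<x}$, and $\tY$ provides a natural transformation
$\xi:W_x\to\pi_0X$.

Let $P$ be a presentation of $x$. A map $\varphi$ from a CW subdiagram of $P$ to
$X$ is \emph{compatible} if it sends each point of $P(f)$ at which it is defined
into the component $\xi(f)$.

\begin{prop}\label{pcone}
$Y$ extends over $x$ if and only if there is a compatible map $\varphi:P\to X$.
\end{prop}

\begin{proof}
An extension gives a map $W_x\to X$ lifting $\xi$, which we compose with
$\varepsilon$. Conversely, let $X^s$ be the Reedy fibrant simplicial diagram
whose realization is $X$, and $\rho:\Sing X\to X^s$ the retraction of
\S\ref{sframe}. Apply Lemma \ref{lcyl} to $\rho\circ\Sing\varphi$ and the weak
equivalence $\Sing P\to W_x$. We obtain a map $W_x\to X^s$ lifting $\xi$. Since
$W_x$ is discrete, this is a map $T\to M_xY$ with the prescribed components.
\end{proof}

\begin{defn}\label{dops}
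Suppose a compatible $\varphi$ is defined on the cells at all objects of degree
greater than $|y|$. For $f\in\J(x,y)$, the \emph{total operation}
\[
\lra{f}_\varphi\in[K(f),\,\map(T,Y(y))]
\]
is the class of the restriction of $\varphi$ to $L(f)\simeq K(f)$. It
\emph{vanishes} if it is null-homotopic or if $K(f)$ is empty.

Suppose instead that a compatible $\varphi$ is defined on $P^{(d-1)}$, with
$d\geq2$. Composing $\varphi$ with the attaching map of a $d$-cell at $y$ gives
an element of $\pi_{d-1}X(y)$, based at the image of the base point of the
sphere. The family $\lra{\varphi}_d$ of these elements, over all $d$-cells, is
the \emph{separated operation of order $d$}. It \emph{vanishes} if all its
entries are trivial.
\end{defn}

Each operation has a single value once $\varphi$ is given. We say that \emph{the
separated operations vanish through order $n$} if there is a compatible $\varphi$
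on $P^{(1)}$ which can be extended, one skeleton at a time, so that
$\lra{\varphi}_2,\dots,\lra{\varphi}_n$ vanish in turn.

\begin{thm}\label{tmain}
Let $\J$ be a weak lattice, pointed or not, $\E$ a model category, and $Y$ a
rectification below $x$ of $\tY:\J\to\ho\E$. For a minimal presentation of $x$,
the separated operation of order $d$ lies in
\[
\prod_{|y|<|x|}\ \prod_{f\in\J(x,y)}\bigl(\pi_{d-1}\map(T,Y(y))\bigr)^{m_d(f)},
\]
and the following are equivalent:
\begin{enumerate}
\item $Y$ extends over $x$;
\item choices can be made, in order of decreasing $|y|$, so that all the total
operations $\lra{f}_\varphi$ vanish;
\item the separated operations vanish through order $|x|-1$.
\end{enumerate}
\end{thm}

\begin{proof}
The first statement is Proposition \ref{pminimal}. To define $\varphi$ on a cell
$\J(y,-)\times D^d$ is to give a map $D^d\to X(y)$ extending the map already
given on $S^{d-1}$. By naturality of $\xi$, compatibility on a cell implies
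compatibility on its translates.

Thus $\varphi$ extends over all cells over $f$ exactly when $L(f)\to X(y)$
extends to $P(f)$ with values in $\xi(f)$. As $P(f)$ is contractible, this
happens exactly when $\lra{f}_\varphi$ vanishes. So (2) is equivalent to the
existence of a compatible map on $P$.

Next, a $0$-cell over $f$ may be sent to any point of $\xi(f)$. Both ends of a
$1$-cell are then sent to the same component, so a compatible map on $P^{(1)}$
always exists. For $d\geq2$, the map $\varphi$ extends from $P^{(d-1)}$ to
$P^{(d)}$ exactly when $\lra{\varphi}_d$ vanishes. So (3) is also equivalent to
the existence of a compatible map on $P$. Now apply Proposition \ref{pcone}.
\end{proof}

From now on all presentations are taken to be minimal.

\begin{topic}{Indeterminacy}
Let $d\geq3$, and let $\varphi$ be compatible on $P^{(d-1)}$. The
$(d-1)$-skeleton of $P(f)$ is simply connected, so paths in its $1$-skeleton
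identify the groups $\pi_{d-1}(X(y),\varphi(z))$, for all vertices $z$ of $P(f)$,
with a single abelian group $\Pi(f)$. A morphism $g$ out of $y$ induces
$g_*:\Pi(f)\to\Pi(gf)$.

Let $C^i$ be the product of the groups $\Pi(f)$, with one factor for each
$i$-cell over each $f$. Define $\delta:C^{d-1}\to C^d$ by
$(\delta a)(e)=\sum_j n_j\,(g_j)_*a(e_j)$, where $\sum_jn_j\,g_j\cdot e_j$ is the
cellular boundary of $e$.
\end{topic}

\begin{prop}
As $\varphi'$ ranges over the compatible maps on $P^{(d-1)}$ which agree with
$\varphi$ on $P^{(d-2)}$, the values $\lra{\varphi'}_d$ form exactly the coset
$\lra{\varphi}_d+\operatorname{Im}\delta$ in $C^d$.
\end{prop}

\begin{proof}
The maps $\varphi'$ and $\varphi$ have a difference element $a(e)$ on each
$(d-1)$-cell $e$. Every $a\in C^{d-1}$ occurs, since the cells can be mapped
independently. By naturality, the difference element on a translate $g\cdot e$ is
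$g_*a(e)$. Now apply, to each $P(f)$, the classical formula by which the
coboundary of the difference cochain is the difference of the obstruction
cochains \cite[V.5]{Wh}.
\end{proof}

This is the usual pattern of obstruction theory for homotopy limits (compare
\cite{Bo}).

\begin{topic}{The inner induction}\label{sinner}
Theorem \ref{tmain} adjoins $x$ in one step, but the same method sharpens each
inner step of \cite[\S 3.1]{BJT2}. Let $2\leq k<|x|$. Suppose that strictly
compatible representatives $T\to Y(v)$ have been chosen for all morphisms
$x\to v$ with $|v|<k$. Step $k$ asks for compatible representatives when $|v|=k$
as well, leaving the earlier ones unchanged.
\end{topic}

\begin{prop}
Step $k$ can be carried out if and only if a sequence of obstructions, indexed by
$1\leq j<k$, vanishes for suitable successive choices. The $j$-th obstruction
consists of $m_j(h)$ elements of $\pi_j\map(T,Y(v))$ for each nonzero $g:x\to s$
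with $|s|=k$ and each $h\in\J(s,v)$ with $|v|<k$.
\end{prop}

In particular, the $j$-th of these $k-1$ obstructions is absent whenever the
numbers $m_j(h)$ are zero.

\begin{proof}
The morphisms $g$ can be treated separately. The earlier choices give a map
$a:T\to M_sY$, and any representative of $\tY(g)$ gives another, $b$. Since
$Y(s)\to M_sY$ is a fibration and $T$ is cofibrant, a suitable representative
exists if and only if $a$ and $b$ are homotopic.

Regard $a$ and $b$ as maps $W_s\to X$, and let $\varepsilon:P_s\to W_s$ be a
minimal presentation of $s$. If $a\simeq b$, then $a\varepsilon\simeq
b\varepsilon$. Conversely, a homotopy $a\varepsilon\simeq b\varepsilon$ gives, by
means of $\rho$, a map to $X^s$ from
\[
(W_s\times\partial\Delta^1)\cup_{\Sing P_s\times\partial\Delta^1}
(\Sing P_s\times\Delta^1).
\]
Lemma \ref{lcyl}, relative to $W_s\times\partial\Delta^1$, replaces this by a map
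$W_s\times\Delta^1\to X^s$, which is a homotopy from $a$ to $b$.

It remains to construct $a\varepsilon\simeq b\varepsilon$ one skeleton at a time.
This is possible on the $0$-cells because $\tY$ commutes up to homotopy. A
$j$-cell at $v$, with $j\geq1$, gives an obstruction in $\pi_jX(v)$.
\end{proof}

\section{Realizing the obstructions}\label{sreal}

Fix $f\in\J(x,y)$, with $\J'$, $\I$, and $V$ as in Definition \ref{dfact}. A
diagram on $\I\cup\{y\}$, strict or up to homotopy, extends to $\J$ as follows:
send the remaining objects of degree at least $|x|$ to the initial object, and
those of degree at most $|y|$ to the final object. The extended diagram can be
rectified if and only if the original one can. It therefore suffices to construct
our examples on $\I\cup\{y\}$.

\supsect{\ref{sreal}.A}{The universal example}

\begin{prop}\label{puniv}
Let $c:K(f)\to Z$ be any map to a connected CW complex (pointed, if $f=0$). There
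is a model category $\E$ and a diagram $\tY:\J\to\ho\E$ such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\tY$ has a rectification below $x$;
\item for $g$ out of $x$, the component $\xi(g)$ is weakly equivalent to $Z$ if
$g=f$, and is weakly contractible otherwise;
\item $\tY$ can be rectified if and only if $c$ is null-homotopic.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\E$ be the category of contravariant diagrams of spaces on $\I$, with
objectwise weak equivalences and fibrations. Put $h_v=\I(-,v)$, so that
$\map(h_v,N)\simeq N(v)$ for any $N$.

For a contravariant diagram of sets $U$, let $\BB U=B(U,\J',h)$, whose value at
$u$ is $B(U,\J',\I(u,-))$. This is a CW diagram with cells only at objects of
$\J'$. The augmentation $\BB U\to U$ is a weak equivalence at each object of
$\J'$, and also at $x$ if $U=h_v$ with $v\in\J'$. Moreover, $\BB V(x)=K(x,y)$.

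Let $N$ agree with $\BB V$ on $\J'$, and let $N(x)$ be the set $\J(x,y)$ with the
point $f$ replaced by $Z$. Map $K(x,y)\to N(x)$ by $c$ on $K(f)$, and by
collapsing each other $K(f')$ to $f'$. No non-identity morphism of $\I$ ends at
$x$, so this defines a diagram $N$ and a map $j:\BB V\to N$, with $\pi_0N=V$.

Set $\tY(v)=h_v$ for $v\in\I$ and $\tY(y)=N$. Send $g:v\to y$ to the
corresponding element of $[h_v,N]=V(v)$. Then (b) is clear. For (a), send
$v\in\J'$ to $\BB h_v$, and $g:v\to y$ to the composite $\BB h_v\to\BB V\to N$;
then take a Reedy fibrant replacement.

The diagram $B(V,\I,h)$ is obtained from $\BB V$ by replacing $K(x,y)$ with the
mapping cylinder of $K(x,y)\to\J(x,y)$. If $c$ is null-homotopic, $j$ extends
over it, and then $v\mapsto B(h_v,\I,h)$ and $y\mapsto N$ define a rectification.

Conversely, let $Y$ be a rectification. Applying $|\Sing(-)|$, we may assume that
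all spaces involved are CW complexes. The maps $Y(v)\to\pi_0Y(v)\cong h_v$ are
weak equivalences, natural in $v\in\I$. Hence
\[
V\xleftarrow{\ \simeq\ }B(V,\I,Y|_\I)\longrightarrow Y(y)
\]
defines a morphism $\sigma:V\to N$ in $\ho\E$ which is the identity on $\pi_0$.
The composite of $\BB V\to V$ with $\sigma$ is represented by a map $\BB V\to N$
agreeing with $j$ on $\pi_0$. These two maps are homotopic, by induction on
cells, because $\BB V$ has cells only at objects $v\in\J'$, where $N(v)$ has
contractible components. Evaluating at $x$, we find that $K(x,y)\to N(x)$ factors
up to homotopy through the composition map to the discrete set $\J(x,y)$. So $c$
is null-homotopic.
\end{proof}

\supsect{\ref{sreal}.B}{Diagrams of Eilenberg--Mac Lane spaces}

To obtain examples among spaces, we need diagrams on $\I$ which have only one
rectification, but whose chains are far from formal. Aspherical spaces provide
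both properties. (For other non-formal diagrams of Eilenberg--Mac~Lane spaces,
see \cite{ST}.)

We use two standard facts. Every group embeds in an acyclic group \cite{KT,BDH}.
The classifying space of a free product amalgamated along injective homomorphisms
is the corresponding homotopy pushout \cite[II.7]{Br}. We write $\tC(G)$ for the
reduced normalized chains of $BG$, and $R_{\leq j}$ for the part of a complex
$R_*$ in degrees at most $j$.

\begin{lemma}\label{lgroups}
There are diagrams of groups $G_0,G_1,\dots$ on $\I$, and a free resolution $R_*$
of $S_x$ by $\Z\I$-modules, such that $G_j(x)=\Z$ and
$\tC(G_j)\cong\Sigma R_{\leq j}$ in the derived category of $\Z\I$-modules.
\end{lemma}

\begin{proof}
Let $G_0(v)$ be the free group on the nonzero elements of $\J(x,v)$, and let
$R_0=\Z\J(x,-)$. Suppose that $G_j$ and $R_{\leq j}$ have been constructed, with
$R_i(x)=0$ for $i>0$. Let $Z_j$ be the kernel of $R_j\to R_{j-1}$, or of
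$R_0\to S_x$ if $j=0$. Then $Z_j(x)=0$. For $u\in\J'$, the reduced homology of
$G_j(u)$ is the free abelian group $Z_j(u)$, concentrated in degree $j+1$.

Embed each $G_j(u)$ in an acyclic group $A_u$. Form the free products
\[
H(v)=\mathop{\ast}_{g:u\to v}G_j(u)\ \subseteq\
\widehat H(v)=\mathop{\ast}_{g:u\to v}A_u
\]
over all nonzero $g$ (including identities) with $u\in\J'$. These are diagrams on
$\I$: a morphism $l$ carries the factor indexed by $g$ identically to the factor
indexed by $lg$, or kills it if $lg=0$. The homomorphisms $G_j(g)$ define a
natural map $\mu:H\to G_j$. Put
\[
G_{j+1}(v)=\bigl(G_j(v)\times\widehat H(v)\bigr)\ast_{H(v)}\widehat H(v),
\]
where $H(v)$ maps to the first factor by $(\mu,\mathrm{incl})$ and to the second
by the inclusion. Both maps are injective. Since $H(x)$ and $\widehat H(x)$ are
trivial, $G_{j+1}(x)=\Z$.

Each $\widehat H(v)$ is acyclic, so the projection $G_j\times\widehat H\to G_j$
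is a homology isomorphism. Hence $\tC(G_{j+1})$ is naturally quasi-isomorphic to
the mapping cone of $\mu_*:\tC(H)\to\tC(G_j)$. The homology of $\tC(H)$ is the
free module
\[
R_{j+1}:=\bigoplus_{u\in\J'}\Z\J(u,-)\otimes Z_j(u),
\]
concentrated in degree $j+1$, and $\mu_*$ induces the evident surjection
$R_{j+1}\to Z_j$. A morphism in the derived category out of a shifted free module
is determined by its effect on homology. The cone is therefore
$\Sigma R_{\leq j+1}$, with this surjection as the new differential.
\end{proof}

Given a diagram of groups $G$ on $\I$, put $\Gamma=G$ in the pointed case. In the
unpointed case put $\Gamma(v)=G(v)\ast F$, where $F$ is a free group of rank two
on which all morphisms act as the identity. The centralizer of $F$ in $\Gamma(v)$
is trivial, because the centralizer of a nontrivial element of a free factor lies
in that factor.

\begin{lemma}\label{lrigid}
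Any rectification $Y$ of the homotopy-commutative diagram underlying $B\Gamma$ is
connected to $B\Gamma$ by objectwise weak equivalences which induce the given
isomorphism in the homotopy category.
\end{lemma}

\begin{proof}
In the pointed case $\pi_1Y\cong\Gamma$. Use the natural equivalences from the
complex of singular simplices with all vertices at the base point, to $Y(v)$ and
to $B\pi_1Y(v)$.

In the unpointed case we argue as for centric diagrams \cite{DK2}. Choose points
$p_v\in Y(v)$ and isomorphisms $\theta_v:\Gamma(v)\to\pi_1(Y(v),p_v)$
representing the given homotopy classes. For $g:u\to v$, homotopy commutativity
gives a morphism $\omega_g:Y(g)p_u\to p_v$ in the fundamental groupoid
$\Pi Y(v)$ with
\[
\omega_g\circ Y(g)(\theta_u\gamma)\circ\omega_g^{-1}=\theta_v(\Gamma(g)\gamma)
\qquad\text{for all }\gamma\in\Gamma(u).
\]
The image of $\Gamma(g)$ contains $F$, so $\omega_g$ is unique. It follows that
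$\omega_{\mathrm{id}}=1$ and $\omega_{lg}=\omega_l\circ Y(l)(\omega_g)$.

Let $\widehat\Gamma(v)$ be the groupoid whose objects are the morphisms
$g:u\to v$ of $\I$, and in which each $\Hom$-set is $\Gamma(v)$. A morphism $l$
acts by $g\mapsto lg$ and $\gamma\mapsto\Gamma(l)\gamma$. Define
$\widehat\Gamma(v)\to\Pi Y(v)$ by
\[
g\mapsto Y(g)p_u,\qquad
(\gamma:g\to g')\mapsto\omega_{g'}^{-1}\circ\theta_v(\gamma)\circ\omega_g.
\]
This is an equivalence of groupoids, and the identities above make it strictly
natural in $v$. The required zigzag is
$B\Gamma\leftarrow B\widehat\Gamma\to B\Pi Y\leftarrow|\Sing Y|\to Y$.
\end{proof}

\begin{thm}\label{tspaces}
Suppose that $\tH^n(K(f);A)\neq0$ for some $n\geq1$ and some abelian group $A$.
Then there is a homotopy-commutative $\J$-diagram of spaces $\tY$, in which
$\tY(y)=K(A,n+1)$ and all other spaces are aspherical or empty, such that:
\begin{enumerate}
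\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\tY$ has a rectification below $x$;
\item for any such rectification, the separated operations at $x$ vanish through
order $n$;
\item $\tY$ cannot be rectified.
\end{enumerate}
\end{thm}

\begin{proof}
Take $G=G_n$ and $R_*$ from Lemma \ref{lgroups}, and form $\Gamma$ as above. By
Lemma \ref{ltor}(b), there is a cocycle $\gamma:\Z V\otimes_\I R_{n+1}\to A$
which is not a coboundary. Since $Z_n$ is the cokernel of $R_{n+2}\to R_{n+1}$,
the cocycle $\gamma$ factors through a homomorphism
$\bar\gamma:\Z V\otimes_\I Z_n\to A$.

The homology of $G(v)$ is free abelian, with $H_{n+1}G(v)=Z_n(v)$. As
$n+1\geq2$, we obtain
\[
H^{n+1}(\Gamma(v);A)=H^{n+1}(G(v);A)=\Hom(Z_n(v),A).
\]
Each $h\in V(v)$ thus determines a class $\alpha_h=\bar\gamma(h\otimes-)$, and
$\alpha_{hg}=\Gamma(g)^*\alpha_h$. Define $\tY$ to be $B\Gamma$ on $\I$, with
$\tY(y)=K(A,n+1)$ and $\tY(h)=\alpha_h$.

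(a) On $\J'$, the only homology of $\tC(G)$ is $Z_n$, in degree $n+1$. The
retraction $\Gamma\to G$, the Hurewicz map, and the Dold--Kan correspondence
therefore give a morphism $B\Gamma\to K(Z_n,n+1)$ in the homotopy category of
strict diagrams on $\J'$. Represent it by a strict map out of a cofibrant
replacement, and compose with the maps $K(Z_n(v),n+1)\to K(A,n+1)$ induced by
$\bar\gamma(h\otimes-)$. This rectifies $\tY$ on $\J'\cup\{y\}$.

(b) For $v\in\J'$, the components $\xi(g)$ of $\map(B\Gamma(x),B\Gamma(v))$ are
weakly contractible. In the pointed case this holds for any pointed mapping space
between aspherical spaces. In the unpointed case, $\xi(g)$ is the classifying
space of the centralizer of the image of $\Gamma(g)$, which is trivial. At $y$,
the $i$-th homotopy group of the mapping space is $H^{n+1-i}(\Gamma(x);A)$ for
$1\leq i\leq n-1$. This is zero, because $\Gamma(x)$ is free. So the operations
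of orders $2,\dots,n$ lie in trivial groups.

(c) Suppose that $Y$ is a rectification, and let $C$ denote singular chains
(reduced, in the pointed case). By Lemmas \ref{lgroups} and \ref{lrigid} we have
a morphism
\[
\Sigma R_{\leq n}\cong\tC(G)\longrightarrow C(B\Gamma)\cong C(Y|_\I)
\]
in the derived category, which induces our identification of $Z_n(v)$ with
$H_{n+1}Y(v)$. Its source is a bounded complex of free modules, so it is
represented by a chain map. The maps $Y(h)$ commute strictly with $Y|_\I$, so we
may form the composite
\[
\Z V\otimes_\I\Sigma R_{\leq n}\longrightarrow\Z V\otimes_\I C(Y|_\I)
\longrightarrow C(Y(y))\longrightarrow\Sigma^{n+1}A,
\]
where the last map represents the fundamental class. In degree $n+1$ this is a
homomorphism $\beta:\Z V\otimes_\I R_n\to A$. For $z\in Z_n(v)$ it satisfies
$\beta(h\otimes z)=\alpha_h(z)$, since $Y(h)$ represents $\alpha_h$. Hence for
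$r\in R_{n+1}(v)$,
\[
\gamma(h\otimes r)=\bar\gamma(h\otimes\partial r)=\beta(h\otimes\partial r).
\]
Thus $\gamma$ is a coboundary, a contradiction.
\end{proof}

\section{The orders which are needed}\label{sorder}

Secondary operations lie in fundamental groups, so a priori homology cannot tell
us whether they occur. For a single morphism it does not (see \S\ref{sacyclic}).
It does if we consider all morphisms out of $x$ together.

\begin{lemma}\label{lforest}
Suppose that, for some field $\F$, we have $H_1(K(f);\F)=0$ for all $f$ out of
$x$. Then each component of each such $K(f)$ is contractible, and a minimal
presentation of $x$ has dimension at most $1$.
\end{lemma}

\begin{proof}
We use downward induction on the degree of the target $y$ of $f$. If all cells at
objects of degree greater than $|y|$ have dimension at most $1$, then
$L(f)\simeq K(f)$ is a graph. Its first homology vanishes, so it is a forest.
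Thus $m_d(f)=0$ for $d\geq2$, and the cells at $y$ also have dimension at most
$1$.
\end{proof}

\begin{thm}\label{torder}
Let $x$ be an object of a weak lattice $\J$, pointed or not. For $n\geq1$ the
following are equivalent:
\begin{enumerate}
\item for every model category $\E$ and every $\tY:\J\to\ho\E$, a rectification
below $x$ extends over $x$ whenever its separated operations vanish through order
$n$;
\item the same holds when $\E$ is the category of spaces;
\item $\tH^n(K(f);A)=0$ for all $f$ out of $x$ and all abelian groups $A$;
\item $p(x)\leq n+1$.
\end{enumerate}
Moreover, for each $d$ with $2\leq d\leq p(x)-1$ there is a diagram which can be
rectified below $x$, but not rectified, and for which all separated operations at
$x$ of order other than $d$ lie in trivial groups.
\end{thm}

\begin{proof}
Clearly (1) implies (2). If (3) fails, the diagram of Theorem \ref{tspaces}
violates (2), since an extension over $x$ would rectify it. Taking $A$ to be a
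field in (3), we obtain (4) from Lemma \ref{ltor}(a).

Assume (4). If $n=1$, then $P=P^{(1)}$ by Lemmas \ref{ltor}(a) and \ref{lforest},
so (1) follows from Theorem \ref{tmain}. Let $n\geq2$. By Lemma \ref{ltor}(a),
$\tH_i(K(f);\F)=0$ for all $i\geq n$ and all fields $\F$. Hence the integral
homology of $K(f)$ vanishes in degrees $i\geq n$ and is free in degree $n-1$. So
$\tH^i(K(f);A)=0$ for all $i\geq n$ and all $A$.

We construct a map $s:P\to P^{(n)}$ over $W_x$ by downward induction on $|y|$. At
$f\in\J(x,y)$ we must extend a given map from $L(f)$ to $P(f)$, with values in
the $n$-skeleton of $P(f)$. This skeleton is $(n-1)$-connected, and in particular
simply connected. The obstructions therefore lie in groups
\[
H^{i+1}(P(f),L(f);A)\cong\tH^i(K(f);A),\qquad i\geq n,
\]
with constant coefficients $A$. These are zero, so $s$ exists. If the separated
operations vanish through order $n$, there is a compatible $\varphi:P^{(n)}\to X$.
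Then $\varphi s$ is compatible on $P$, and Proposition \ref{pcone} gives (1).

Finally, if $2\leq d\leq p(x)-1$, then (4), and hence (3), fails for $n=d-1$. So
there is an essential map $c:K(f)\to K(A,d-1)$ for some $f$ out of $x$. Apply
Proposition \ref{puniv} to $c$.
\end{proof}

\begin{cor}\label{cfree}
For a weak lattice $\J$, pointed or not, the following are equivalent:
\begin{enumerate}
\item every homotopy-commutative $\J$-diagram, in every model category, can be
rectified;
\item every homotopy-commutative $\J$-diagram of spaces can be rectified;
\item for some field $\F$, all the groups $H_1(K(f);\F)$ vanish;
\item all components of all the complexes $K(f)$ are contractible;
\item $\gldim\F\J\leq2$ for some field $\F$, or equivalently, for every field.
\end{enumerate}
When these hold, every rectification below any object $x$ extends over $x$.
\end{cor}

\begin{proof}
Clearly (1) implies (2). Theorem \ref{tspaces}, with $n=1$, shows that (2)
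implies (3), and Lemma \ref{lforest} shows that (3) implies (4). Given (4), there
are no cells of dimension greater than $1$, so Theorem \ref{tmain} yields the
last assertion, and with it (1). By Lemma \ref{ltor}(a), (4) implies (5) for
every field, while (5) for one field implies (3).
\end{proof}

For finite posets, condition (5) has a combinatorial description in terms of
subposets \cite[Theorem 3.3]{IZ}. That description therefore also determines the
posets over which rectification is always possible.

\section{Examples}\label{sexam}

\begin{topic}{Grids}
Let $\J$ be the product of two chains, of lengths $a$ and $b$. Then $K(f)$ is
empty for an edge, consists of two points for the diagonal of a unit square, and
is contractible otherwise. No operations occur. The procedure of \cite{BJT2}
passes through $\binom{a+b-1}{2}$ separated operations at the initial vertex
alone.
\end{topic}

\begin{topic}{Restricted simplicial objects}
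If $f$ is an iterated face map lowering dimension by $\ell$, its factorizations
form the proper part of a Boolean lattice, so $K(f)\simeq S^{\ell-2}$. There is
thus exactly one operation for each $f$ with $\ell\geq3$, and it has order
$\ell-1$. For instance, the secondary operation for a $3$-truncated object,
studied in \cite[\S 5]{BJT2}, is replaced by four elements of
$\pi_1\map(Y_3,Y_0)$.
\end{topic}

\begin{topic}{Toda brackets and $N$-complexes}
Suppose that $\J$ is pointed and \emph{fully reduced}, meaning that all morphisms
lowering degree by at least two are null. If $\ell=|x|-|y|\geq2$, then $K(x,y)$
is a wedge of $(\ell-2)$-spheres, one for each string of nonzero non-identity
morphisms from $x$ to $y$. We obtain one operation of order $\ell-1$ for each
string with $\ell\geq3$, in agreement with \cite[Lemma 8.3]{BJT2}.

Now let $\J$ be a chain in which the null morphisms are the composites of at
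least $N$ consecutive arrows, where $N\geq2$. Over any field, the minimal
resolution of $S_x$ has one generator in degree $2j$, at distance $jN$ from $x$,
and one in degree $2j+1$, at distance $jN+1$, until the chain ends. For
$\ell>N$, the complex $K(x,y)$ is the quotient of a simplex by a nonempty
subcomplex, so its fundamental group is free. By Lemma \ref{ltor} and Definition
\ref{dcount}, there is one operation of order $2j$ when $\ell=jN+1$ with
$j\geq1$, one of order $2j-1$ when $\ell=jN$ with $j\geq2$, and no others.
\end{topic}

\begin{topic}{An operation invisible to cohomology}\label{sacyclic}
Let $Z$ be a finite acyclic simplicial complex whose fundamental group is the
binary icosahedral group, such as a spine of the Poincar\'e sphere. Let $\J$ be
its poset of faces, with an initial object $x$ and a final object $y$ adjoined.
For $f:x\to y$ we have $K(f)\cong Z$. All groups $\tH^*(K(f);A)$ vanish, yet
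$m_2(f)=m_3(f)=1$.

Applying Proposition \ref{puniv} to the identity of $Z$ gives a diagram which
cannot be rectified, although $\xi(g)$ is weakly contractible for every $g\neq f$
out of $x$. So the term $w$ in Definition \ref{dcount} cannot be replaced by a
homological one.
\end{topic}

\appendix
\section{Background material}\label{aback}

The arguments below are the usual Reedy inductions (see \cite[Ch.\ 15]{Hi}). We
include them because they are also needed for pointed diagrams.

\begin{lemma}\label{lreedy}
Let $Y$ be a Reedy fibrant diagram in a model category.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $A\to B$ is an objectwise trivial cofibration of diagrams, then every
map $A\to Y$ extends to $B$.
\item All the objects $M_vY$ and $Y(v)$ are fibrant.
\end{enumerate}
Moreover, every diagram admits an objectwise weak equivalence to a Reedy fibrant
one.
\end{lemma}

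\begin{proof}
(a) An extension in degrees less than $|v|$ gives a map $B(v)\to M_vB\to M_vY$.
Lift it to $Y(v)$, using the trivial cofibration $A(v)\to B(v)$ and the fibration
$Y(v)\to M_vY$. The lifting condition expresses exactly naturality for morphisms
out of $v$.

(b) For a trivial cofibration $C\to D$, apply (a) to the map of copowers
$W_v\otimes C\to W_v\otimes D$. This shows that $M_vY$ is fibrant, and hence so
is $Y(v)$.

For the last claim, given $Y'$, inductively factor $Y'(v)\to M_vY'\to M_vY$ as a
trivial cofibration $Y'(v)\to Y(v)$ followed by a fibration.
\end{proof}

\begin{lemma}\label{lcyl}
Let $X^s$ be a Reedy fibrant diagram of simplicial sets. Let
$\varepsilon:A\to B$ be an objectwise weak equivalence which is the identity on a
common subdiagram $A_0$. For each $\varphi:A\to X^s$ there is a map
$\psi:B\to X^s$ with $\psi\varepsilon\simeq\varphi$ relative to $A_0$.
\end{lemma}

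\begin{proof}
The inclusion of $A$ in the mapping cylinder of $\varepsilon$ relative to $A_0$
is an objectwise trivial cofibration. Extend $\varphi$ over the cylinder by Lemma
\ref{lreedy}(a), and restrict to $B$.
\end{proof}

\begin{topic}{Mapping spaces}\label{sframe}
A cofibrant object $T$ of a model category $\E$ has a cosimplicial resolution
$T^\bullet$ with $T^0=T$. The functor $\E(T^\bullet,-)$ to simplicial sets
preserves limits and fibrations. For fibrant $Z$, the complex $\E(T^\bullet,Z)$
is a homotopy function complex, with set of components $[T,Z]$ (see
\cite[\S\S 5.2, 5.4]{Ho} or \cite[Chs.\ 16--17]{Hi}). We write $\map(T,Z)$ for
its realization. If $\E$ is pointed, it is based at the zero map, and zero maps
of $\E$ induce constant maps.

Consequently, for Reedy fibrant $Y$ the diagram $X^s=\E(T^\bullet,Y(-))$ is Reedy
fibrant, and the $q$-simplices of $\E(T^\bullet,M_vY)$ are the maps
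$W_v\times\Delta^q\to X^s$. With $X=|X^s|$, the unit $X^s\to\Sing X$ is an
objectwise trivial cofibration. By Lemma \ref{lreedy}(a) it has a retraction
$\rho:\Sing X\to X^s$.
\end{topic}

\end{document}
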